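\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand\R{\mathbb R}
\newcommand\E{\mathcal E}
\newcommand\V{\mathcal V}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Conformal Type and Isoperimetry of C-C Spaces]
{Conformal Type and Global Isoperimetric Inequalities
on Carnot--Carath\'eodory Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Zorich, a sub-Riemannian manifold is conformally
parabolic exactly when it has a complete conformal metric of finite
volume. We prove that this metric can be chosen to satisfy, for all
sets, an isoperimetric inequality stronger than the linear one, to have
discrete spectrum, and to have any prescribed rate of decay of volume
at infinity. No fixed superlinear inequality works on all parabolic
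manifolds. A parallel criterion is obtained for the hyperbolic type.
It is also shown that every noncompact sub-Riemannian manifold has a
complete conformal metric in which an isoperimetric inequality of
Euclidean form holds for all volumes. In the Riemannian case the whole
isoperimetric profile can be brought within a factor $1\pm\eps$ of the
Euclidean one.
\end{abstract}

\maketitle

\section{Sub-Riemannian Manifolds, Volume and Area}

Throughout the paper $(M,H,g)$ is a connected noncompact smooth manifold
without boundary, of dimension $n\ge2$, with a bracket generating
equiregular subbundle $H\subset TM$ and a metric $g$ on $H$. The
Riemannian case $H=TM$ is included.

We write $d$ for the Carnot--Carath\'eodory distance, $m$ for its
Hausdorff dimension, and $\nabla$ for the horizontal gradient. We put
$$q=\frac m{m-1}.$$
The volume $dv$ is the Hausdorff $m$-measure, normalized so as to be
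the usual volume when $H=TM$. The volume of a set $E$ is $|E|$, and
$\|\cdot\|_q$ is the norm of $L^q(M,dv)$. Test functions on $M$ are
locally Lipschitz with respect to $d$.

A positive function $\lambda$ defines the {\em conformal metric}
$\lambda^2g$. Its distance, balls and volume carry the subscript
$\lambda$, so that $dv_\lambda=\lambda^m dv$. The {\em variation} of a
function in this metric is
$$V_\lambda(f)=\int_M\lambda^{m-1}|\nabla f|\,dv .$$
The conformal metrics in our theorems are smooth. In the proofs we also
use continuous factors $\lambda$. Such a factor can be replaced by a
smooth one whose ratio to it is uniformly as close to $1$ as we wish.

The {\em area of the boundary} of a measurable set $E$ is its perimeter
$$S_\lambda(E)=\inf\{\liminf V_\lambda(f_k):\ f_k\to1_E
\text{ in }L^1_{\rm loc}\}.$$
For a smooth domain in a Riemannian manifold this is the ordinary area.
The coarea inequality
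\begin{equation}\label{coarea}
\int_\R S_\lambda(\{f>t\})\,dt\le V_\lambda(f)
\end{equation}
takes us from sets to functions, and Fatou's lemma takes us back. The
functions $f_k$ may be taken with values in $[0,1]$. If the metric is
complete and $|E|_\lambda<\infty$, they may also be taken with compact
support, since a $1/R$-Lipschitz cutoff costs at most $|E|_\lambda/R$.

The {\em isoperimetric profile} of the metric is
$I_\lambda(v)=\inf\{S_\lambda(E):|E|_\lambda=v\}$.

If $\lambda\ge|\nabla\phi|$ for a proper function $\phi$, then
$\lambda^2g$ is complete. We may therefore assume, and do, that $g$
itself is complete.

\section{Conformal Type and Its Known Criteria}

The {\em conformal capacity} of a closed ball is the infimum of
$\int|\nabla f|^m dv$ over compactly supported functions equal to $1$
near the ball. The manifold is {\em conformally parabolic} if this
capacity vanishes and {\em conformally hyperbolic} otherwise. The
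alternative depends neither on the ball nor on the metric in the
conformal class.

The main theorem of Zorich \cite{Zo}, which extends the Riemannian
theorem of Zorich and Kesel'man \cite{ZK1}, says that $M$ is parabolic
if and only if some complete conformal metric has finite volume. It
lists three further equivalent conditions on the growth of balls and
spheres; a metric of finite volume satisfies all of them. The theorem
does not control any sets other than balls with one centre. For recent
uses of the conformal type see \cite{FL}.

Inequalities for arbitrary domains came later. On a hyperbolic
Riemannian manifold the isoperimetric inequality can be given the
linear form by a conformal change. This was proved under an additional
condition in \cite{ZK3} and in general by Kesel'man \cite{K1}; the
sub-Riemannian case is the subject of the note \cite{ZK2}. On a
parabolic Riemannian manifold Kesel'man \cite{K2} obtained the Euclidean
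form $v^{(n-1)/n}$; see also \cite{K3}. As far as we know, that
result concerns domains whose volume exceeds a given positive number,
and does not reach the Euclidean constant. We recall that he has also
treated the Euclidean form on Riemannian manifolds of either type.

Our main result is Theorem \ref{main} in Section \ref{criteria}. It
shows that completeness and finite volume can always be had together
with a global linear isoperimetric inequality, and even a slightly
better one. Proposition \ref{tree} shows that this is the limit.
Theorem \ref{euclid} in Section \ref{eucl} gives the Euclidean form in a
complete metric, for all volumes, on all sub-Riemannian manifolds, and
with an almost sharp constant on Riemannian ones.

The next three sections contain the preparations. They reduce the
problem to a graph, so that no regularity theory for the subelliptic
$m$-Laplacian is needed.

\section{Small Carnot--Carath\'eodory Balls}

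For a ball $B$ we denote by $tB$ the concentric ball with $t$ times the
radius, and by $f_B$ the mean of $f$ over $B$.

The estimates in the following lemma are classical with a constant
depending on $K$; see \cite{Jer} and \cite[Section 11]{HK}. We need to
know that only the admissible radius depends on $K$.

\begin{lemma}\label{small}
There is $C=C(m)$ such that for each compact $K\subset M$, and for all
balls $B$ with centre in $K$ and radius $r\le r_K$, where $r_K>0$,
\begin{equation}\label{SP}
C^{-1}r^m\le|B|\le Cr^m,\qquad
\|f-f_B\|_{L^q(B)}\le C\int_B|\nabla f|\,dv .
\end{equation}
\end{lemma}

\begin{proof}
We may replace $dv$ by the spherical Hausdorff measure, which differs
from it by a factor bounded in terms of $m$.

Let $y_k\to y$ and $r_k\to0$. Fix an adapted frame near $y$, take its
exponential coordinates at $y_k$, and dilate them by $1/r_k$. The
rescaled orthonormal frames of $H$ converge in $C^\infty_{\rm loc}$ to
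the left-invariant frame of the tangent Carnot group at $y$, and the
rescaled distances converge locally uniformly \cite{Bel,Jea}. Let
$\widehat B$ be the unit ball of this group.

By \cite[Theorem 1 and Corollary 2]{ABB}, the density of the spherical
measure with respect to a smooth volume $\mu$ is continuous and equals
$2^m/\widehat\mu_y(\widehat B)$ at $y$, where $\widehat\mu_y$ is the
Haar measure induced by $\mu$. So the densities of the rescaled measures
converge locally uniformly to that of the Haar measure in which
$\widehat B$ has mass $2^m$. This proves the volume estimate.

We claim that, for small $r$,
\begin{equation}\label{weak}
\int_B|f-f_B|\,dv\le2^{m+2}\,r\int_{5B}|\nabla f|\,dv .
\end{equation}
Otherwise there are balls $B(y_k,r_k)$ as above and functions $f_k$
which, after rescaling, have mean $0$ and $L^1$-norm $1$ on the unit
ball, and variation at most $2^{-m-2}$ on the ball of radius $5$.

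We use the Poincar\'e inequality with its $K$-dependent constant. It
shows that the $f_k$ are bounded in $L^1$ on the ball of radius $5$.
It also shows that on $4\widehat B$ they lie within $O(\delta)$ in
$L^1$ of their averages at scale $\delta$, uniformly in $k$. Hence a
subsequence converges in $L^1(4\widehat B)$. The limit $f$ has mean $0$
and norm $1$ on $\widehat B$. By lower semicontinuity its horizontal
variation in $4\widehat B$ is at most $2^{-m-2}$.

Now apply the translation argument of Varopoulos. Right translations
preserve the Haar measure, so for $h\in2\widehat B$
$$\int_{\widehat B}|f(zh)-f(z)|\,dz\le2\cdot2^{-m-2}.$$
Integrating over $h\in2\widehat B$ and dividing by the mass of
$\widehat B$, we get $\int_{\widehat B}|f|\le1/2$. This contradiction
proves \eqref{weak}.

In a length space, the volume estimate and \eqref{weak} for all small
balls near $K$ imply the second inequality in \eqref{SP}, with a
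constant depending only on their constants and on $m$
\cite[Section 9]{HK}.
\end{proof}

\section{Nets and Conformal Factors}\label{nets}

We pass to a graph in the manner of Kanai \cite{Kan} and Coulhon and
Saloff-Coste \cite{CS}, but with a variable mesh. In this section $C$
denotes constants depending only on $m$.

Choose a positive $\frac1{100}$-Lipschitz function $\rho\le1$ such that
\eqref{SP} holds for every ball $B(x,r)$ with $r\le20\rho(x)$. Such a
function exists because every function locally bounded away from zero
has a positive $\frac1{100}$-Lipschitz minorant. Put $\rho_x=\rho(x)$
and $B_x=B(x,\rho_x)$.

Let $X\subset M$ be a maximal set for which the balls $\frac13B_x$,
$x\in X$, are disjoint. Then $X$ is locally finite and the balls $B_x$
cover $M$. By \eqref{SP}, no point lies in more than $C$ of the balls
$8B_x$.

Join distinct $x,y\in X$ by an edge, and write $x\sim y$, if $2B_x$
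meets $2B_y$. In this case $\rho_y\le1.05\rho_x$ and
$2B_y\subset7B_x$. The graph $X$ is infinite and connected, and its
degrees are at most $N=N(m)$. Fix a vertex $o$.

For a function $f$ on $M$ and $x\in X$ put
$$f_x=f_{B_x},\qquad W_x=\rho_x^{1-m}\int_7^81_{tB_x}\,dt,\qquad
D_x(f)=\int_M W_x|\nabla f|\,dv .$$
The function $W_x$ is continuous and $\|W_x\|_q\le C$. Apply \eqref{SP}
to the balls $tB_x$, which contain $B_x$ and all $B_y$ with $y\sim x$,
and integrate in $t$. This gives
\begin{equation}\label{local}
\|(f-f_x)W_x\|_q\le CD_x(f),\qquad
|f_x-f_y|\le CD_x(f)\quad(y\sim x).
\end{equation}

To go in the other direction, let
$\eta_x=\min\{1,(2-d(x,\cdot)/\rho_x)_+\}$. For $u:X\to\R$ put
$\widehat u=\sum u_x\eta_x/\sum\eta_x$. Then
\begin{equation}\label{interp}
|\nabla\widehat u|\le C\rho_x^{-1}\max_{y\sim x}|u_y-u_x|
\quad\text{on }B_x .
\end{equation}

For $u:X\to\R$ and $a:X\to[0,\infty)$ define the following sums over
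the edges:
$$\E(u)=\sum_{x\sim y}|u_x-u_y|^m,\qquad
\V_a(u)=\sum_{x\sim y}\max(a_x,a_y)^{m-1}|u_x-u_y|.$$
Let $\gamma$ be the infimum of $\E(u)$ over finitely supported $u$ with
$u_o=1$.

\begin{lemma}\label{transfer}
The manifold is conformally parabolic if and only if $\gamma=0$.

Let $a:X\to(0,\infty)$ and $\lambda^{m-1}=\sum a_x^{m-1}W_x$. Then
$$\V_a\big((f_x)_{x\in X}\big)\le C\sum a_x^{m-1}D_x(f)=CV_\lambda(f).$$
If $a\le1$ and $f\ge0$, then
$$\int f\,dv_\lambda\le C\sum a_x^mf_x+CV_\lambda(f).$$
If some function $U$ on $X$ tends to $+\infty$ at infinity and satisfies
$|U_x-U_y|\le\max(a_x,a_y)$ on every edge, then $\lambda^2g$ is complete.
\end{lemma}

\begin{proof}
By \eqref{local} and H\"older's inequality,
$\E((f_x))\le C\int|\nabla f|^mdv$. So $\gamma=0$ in the parabolic case.
Conversely, if $\gamma=0$, a minimizing sequence $u^k$ tends to $1$
pointwise. The functions $\min\{1,2\widehat{u^k}\}$ are then eventually
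equal to $1$ near $\overline B_o$, and by \eqref{interp} their energies
tend to zero.

The first inequality follows from \eqref{local}. For the second,
bounded overlap gives $\lambda^m\le C\sum a_x^mW_x^q$. By \eqref{local}
and H\"older's inequality,
$\int fW_x^q\,dv\le C(f_x+D_x(f))$. It remains to use
$a_x^m\le a_x^{m-1}$.

Finally, on $B_x$ we have $\lambda\ge a_y/\rho_y$ for $y=x$ and for
$y\sim x$. By \eqref{interp}, the proper function $\widehat U$ satisfies
$|\nabla\widehat U|\le C\lambda$.
\end{proof}

\section{Hardy Inequality on the Net}

The classical weight in Hardy's inequality is $|\nabla\log\psi|$, where
$\psi$ is superharmonic; see \cite{DP}. Conformal factors built from
capacitary potentials are also the main tool of \cite{ZK1,ZK3}. Here is
the discrete version that we need.

For a positive function $\psi$ on $X$ put
$$L\psi(x)=\sum_{y\sim x}|\psi_x-\psi_y|^{m-2}(\psi_x-\psi_y),\qquad
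h[\psi]_x=\Big(\sum_{y\sim x}\Big(1-\frac{\psi_x}{\psi_y}\Big)_+^m\Big)^{1/m}.$$
If $\psi_y\le\Lambda\psi_x$ whenever $x\sim y$, then
\begin{equation}\label{log}
|\log\psi_x-\log\psi_y|\le\Lambda\max(h[\psi]_x,h[\psi]_y)\qquad(x\sim y).
\end{equation}

\begin{lemma}\label{hardy}
Let $\psi>0$, $u\ge0$ and $h=h[\psi]$. If $u$ has finite support, or
$\psi$ is constant outside a finite set, then
$$\sum h_x^mu_x+\sum\psi_x^{1-m}L\psi(x)\,u_x\le\V_h(u).$$
\end{lemma}

\begin{proof}
Label the ends of each edge $\pm$ so that $\psi_+\ge\psi_-$. Summation
by parts turns the second sum into
$$\sum_{\rm edges}(\psi_+-\psi_-)^{m-1}
\Big(\psi_+^{1-m}(u_+-u_-)-(\psi_-^{1-m}-\psi_+^{1-m})u_-\Big).$$
By convexity and $m\ge2$, we have
$\psi_-^{1-m}-\psi_+^{1-m}\ge\psi_+^{-m}(\psi_+-\psi_-)$. So each term is
at most
$$(1-\psi_-/\psi_+)^{m-1}|u_+-u_-|-(1-\psi_-/\psi_+)^mu_- ,$$
and the lemma follows on summing.
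\end{proof}

The difficulty is to combine such an inequality with completeness. The
Green function need not tend to zero at infinity, and in the parabolic
case there is none. We therefore use infinitely many potentials at once.

\begin{lemma}\label{weight}
There are $a:X\to(0,1]$ and a function $U$ tending to $+\infty$ at
infinity such that $|U_x-U_y|\le\max(a_x,a_y)$ on every edge and the
following holds with some constant $C_1$.

If $\gamma=0$, then $\sum a_x^mu_x\le C_1(\V_a(u)+u_o)$ for all $u\ge0$.

If $\gamma>0$, then $\sum a_x^mu_x\le C_1\V_a(u)$ for all finitely
supported $u\ge0$.
\end{lemma}

\begin{proof}
Below $u\ge0$, and $u$ has finite support if $\gamma>0$.

{\em The Green function.} Let $G^k:X\to[0,1]$ be a minimizing sequence
for $\gamma$. By uniform convexity of $\ell^m$ it has a pointwise limit
$G$ with $\E(G-G^k)\to0$. If $\gamma=0$, then $G\equiv1$.

Varying one value at a time gives $LG=0$ outside $o$. Summation by parts
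against $G^k$ then gives $LG(o)=\E(G)=\gamma$. Since $G_o=1$ and $X$ is
connected, $G>0$. From $LG(x)\ge0$ we get
$(G_y-G_x)_+^{m-1}\le NG_x^{m-1}$ for $y\sim x$, and so
$G_y\le(N+1)G_x$. Put
$$a^0=\frac{h[G]}N\le1,\qquad U^0=\frac{\log(1/G)}{N(N+1)}.$$
By Lemma \ref{hardy},
\begin{equation}\label{green}
\sum(a^0_x)^mu_x\le\V_{a^0}(u),\qquad\gamma u_o\le N^{m-1}\V_{a^0}(u).
\end{equation}

{\em The correcting potentials.} Fix $i\ge1$ and put $t=2^{-i}$. Choose
$b>0$ with $\frac t2\log(1+1/b)\ge i$. Then choose $k=k(i)$ with
$e^{im}\E(G-G^k)\le b^m$, and let
$$A=\{G\ge e^{-i}\}\setminus\supp G^k .$$
Let $\phi:X\to[0,1]$ minimize $\E$ under the conditions $\phi_o=0$ and
$\phi=1$ on $A$. A minimizer exists by pointwise compactness and Fatou's
lemma. The function $\min\{1,e^i(G-G^k)_+\}$ is a competitor, so
$\E(\phi)\le b^m$.

Put $\psi=\phi+b$ and $h=h[\psi]$. We have $L\psi=0$ outside
$A\cup\{o\}$ by minimality, and $L\psi\ge0$ on $A$, where $\psi$ is
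largest. The bound on $\E(\phi)$ gives $|\psi_x-\psi_y|\le b$ on edges,
and hence
$$\psi_y\le2\psi_x\quad(x\sim y),\qquad\sum h_x^m\le1,\qquad
\psi_o^{1-m}L\psi(o)\ge-N.$$
If $\gamma=0$, then $X\setminus A$ is finite. So Lemma \ref{hardy}
applies in both cases and yields
$$\sum h_x^mu_x\le\V_h(u)+Nu_o .$$

Let $F$ be the set of vertices at most $i$ edges away from $o$, and let
$s=t/\#F$. Put
$$a^i=\max\{th,\,s1_F\}\le t,\qquad U^i=\frac t2\log\frac\psi b .$$
For $x\in F$, the value $u_x$ is at most $u_o$ plus the sum of
$|u_y-u_z|$ over the edges in $F$. Therefore
$\sum_Fs^mu_x\le t(u_o+\V_{a^i}(u))$. Together with the previous
inequality this gives
\begin{equation}\label{block}
\sum(a^i_x)^mu_x\le2^{-i}\big(2\V_{a^i}(u)+(N+1)u_o\big).
\end{equation}

{\em Conclusion.} Let $a=\sup_{i\ge0}a^i$ and $U=\sup_{i\ge0}U^i$. Then
$0<a\le1$. By \eqref{log}, each $U^i$ changes by at most
$\max(a_x,a_y)$ along an edge, and $U^i_o=0$. So $U$ is finite and has
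the same property.

Outside the finite set $\supp G^{k(i)}$ we have either $U^i\ge i$ or
$U^0\ge i/(N(N+1))$. Hence $U$ tends to infinity.

Adding \eqref{block} for all $i$ to the first inequality of
\eqref{green}, we obtain
$$\sum a_x^mu_x\le3\V_a(u)+(N+1)u_o.$$
If $\gamma>0$, the second inequality of \eqref{green} removes the last
term.
\end{proof}

\section{Isoperimetric Criteria of Conformal Type}\label{criteria}

We can now state the main result. By the {\em sub-Laplacian} of a metric
we mean the self-adjoint operator in $L^2$ of its volume associated with
the closure of its Dirichlet integral on compactly supported functions.

\begin{theorem}\label{main}
Let $(M,H,g)$ be a noncompact sub-Riemannian manifold.

{\rm(A)} It is conformally parabolic if and only if there is a complete
conformal metric $\lambda^2g$ of finite volume such that
$$S_\lambda(E)\ge P\big(\min\{|E|_\lambda,|M\setminus E|_\lambda\}\big)
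\quad\text{for all measurable }E,$$
for some function $P$ with $P(v)\ge v$ and $P(v)/v\to\infty$ as
$v\to0$.

Moreover, given $p\in M$ and a positive nonincreasing function $\eps$ on
$[0,\infty)$, this metric can be chosen so that
$$|M\setminus B_\lambda(p,r)|_\lambda\le\eps(r)\quad\text{for all }r\ge0.$$

{\rm(B)} It is conformally hyperbolic if and only if there is a complete
conformal metric $\lambda^2g$ such that
$$S_\lambda(E)\ge P(|E|_\lambda)\quad\text{for all $E$ of finite volume,}$$
for some function $P$ with $P(v)\ge v$ and $P(v)/v\to\infty$ both as
$v\to0$ and as $v\to\infty$.

In both cases one may require in addition that the sub-Laplacian of the
metric have discrete spectrum.
\end{theorem}

Part (A) strengthens the theorem of \cite{Zo}. For Riemannian manifolds
and $P(v)=v$, part (B) goes back to \cite{ZK3,K1}.

\begin{proof}
Sufficiency is elementary. In a complete metric of finite volume,
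$1/R$-Lipschitz cutoffs have $m$-energy $O(R^{-m})$, so the manifold is
parabolic. In case (B), apply \eqref{coarea} to $|f|^m$ and use
H\"older's inequality. This gives
$\int|f|^mdv_\lambda\le m^m\int|\nabla f|^mdv$ for compactly supported
$f$, so the manifold is hyperbolic.

We turn to necessity. Put $\iota=1$ in the parabolic case and $\iota=0$
in the hyperbolic case. Test functions are bounded if $\iota=1$ and
compactly supported if $\iota=0$. Constants may now depend on the
manifold.

{\em The linear inequality.} Lemmas \ref{transfer} and \ref{weight} give
a complete metric in which the integral of $f\ge0$ is at most a constant
times the sum of its variation and $\iota f_o$. Multiplying this metric
by a small constant, we get a complete metric $\lambda_1^2g$ with
\begin{equation}\label{lin}
2m\int f\,dv_{\lambda_1}\le V_{\lambda_1}(f)+C\iota f_o\qquad(f\ge0).
\end{equation}
If $\iota=1$, the choice $f=1$ shows that its volume is finite.

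{\em A radial correction.} We next make a spherically conformal change
in the sense of \cite{Zo}. Choose an increasing sequence $R_j\ge1$,
$j\ge1$. If $\iota=1$, require that
$$|M\setminus B_{\lambda_1}(p,R_j)|_{\lambda_1}\le\eps(j+2).$$
Put $\ell_j=2^jR_j$ and $\theta(t)=\sum_j\ell_j^{-1}e^{-t/\ell_j}$. Then
$$0<\theta\le1,\quad|\theta'|\le\theta,\quad\theta(\infty)=0,\quad
\int_0^\infty\theta=\infty,\quad\int_0^{R_j}\theta\le j+1 .$$
Let $r=d_{\lambda_1}(p,\cdot)$, $\lambda_2=\theta(r)\lambda_1$ and
$\kappa=1/\theta(r)$. The distance from $p$ in the metric $\lambda_2^2g$
is $\int_0^r\theta$, so this metric is complete. The function $\kappa$
is at least $1$ and tends to infinity at infinity.

Apply \eqref{lin} to $f\theta(r)^{m-1}$. Differentiating the second
factor contributes at most $(m-1)\int f\theta(r)^{m-1}dv_{\lambda_1}$,
which the left side absorbs. Hence
$$\int\kappa f\,dv_{\lambda_2}\le V_{\lambda_2}(f)+C\iota f_o\qquad(f\ge0).$$
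In particular $\kappa$ is integrable if $\iota=1$.

Use this inequality for $|f-\iota f_o|$. By \eqref{SP}, the mean of
$|f-f_o|$ over $B_o$ is at most $CV_{\lambda_2}(f)$. Take a smooth
$\lambda_3$ with $\lambda_2/2\le\lambda_3\le\lambda_2$, and let
$\lambda=s\lambda_3$ with a small constant $s\le1$. Since volume scales
as $s^m$ and variation as $s^{m-1}$, we arrive at
\begin{equation}\label{final}
\int\kappa\,|f-\iota f_o|\,dv_\lambda\le V_\lambda(f).
\end{equation}
The metric $\lambda^2g$ is smooth and complete. We check that it has the
stated properties.

{\em Decay of volume.} Let $\iota=1$. For $j+1\le t\le j+2$ the ball
$B_\lambda(p,t)$ contains $B_{\lambda_1}(p,R_j)$. As
$\lambda\le\lambda_1$, its complement has volume at most
$\eps(j+2)\le\eps(t)$. For $t\le2$ it is enough to take $s$ so small
that $|M|_\lambda\le\eps(2)$.

{\em Isoperimetry.} Let $f$ tend to $1_E$ in \eqref{final}. If $\iota=0$
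and $E$ has finite volume, we get
\begin{equation}\label{sets}
S_\lambda(E)\ge\int_E\kappa\,dv_\lambda .
\end{equation}
If $\iota=1$, the numbers $f_o$ tend to a limit in $[0,1]$, and we get
$$S_\lambda(E)\ge\min\Big\{\int_E\kappa\,dv_\lambda,
\int_{M\setminus E}\kappa\,dv_\lambda\Big\}.$$
This proves both inequalities with $P(v)=v$. Since $\kappa$ is
integrable when $\iota=1$, inequality \eqref{sets} holds in that case
too for all sets of small volume.

Let $K$ be compact and let $\kappa_K$ be the infimum of $\kappa$ outside
$K$. Covering $K$ by finitely many balls satisfying \eqref{SP}, we find
$$|E\cap K|_\lambda^{1/q}\le C_K\big(S_\lambda(E)+|E|_\lambda\big).$$
Together with \eqref{sets} this gives, for small $|E|_\lambda$,
$$|E|_\lambda\le\big(2C_K|E|_\lambda^{1/m}+\kappa_K^{-1}\big)S_\lambda(E).$$
As $\kappa_K$ can be made arbitrarily large,
$I_\lambda(v)/v\to\infty$ for $v\to0$. If $\iota=0$, then \eqref{sets}
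also gives $I_\lambda(v)\ge\kappa_K(v-|K|_\lambda)$, so the same is true
for $v\to\infty$. A set and its complement have the same perimeter.
Thus we may take $P(v)=\max\{v,\min\{I_\lambda(v),\sqrt v+v^2\}\}$ in
both cases.

{\em The spectrum.} By \eqref{final} applied to $f^2$, the integral
$\int\kappa f^2dv_\lambda$ is bounded on the unit ball of the form domain
of the sub-Laplacian. Since $\kappa\to\infty$, the functions of this
ball are uniformly small in $L^2$ outside large compact sets. The local
Rellich theorem \cite[Section 8]{HK} then shows that the ball is
relatively compact in $L^2$.
\end{proof}

The function $P$ in part (A) depends on the manifold. This cannot be
avoided: the linear inequality is the best one common to all parabolic
manifolds.

\begin{proposition}\label{tree}
Let $n\ge2$, and let $P(v)/v\to\infty$ as $v\to0$. There is a
conformally parabolic Riemannian $n$-manifold on which no complete
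conformal metric of finite volume satisfies
$S_\lambda(E)\ge cP(|E|_\lambda)$, with some $c>0$, for all sets of
sufficiently small volume.
\end{proposition}

\begin{proof}
Choose integers $1\le k_1<k_2<\dots$ such that $P(v)\ge2^jv$ for
$0<v\le j2^{-k_j}$. Put $L_k=2^{k/(n-1)}$ if $k$ is one of the $k_j$,
and $L_k=1$ otherwise. A {\em tube of generation} $k$ is a copy of
$S^{n-1}\times[0,L_k]$.

Fix a compact connected manifold $Y$ whose boundary consists of three
unit spheres with product collars. Start with a tube of generation $0$
and cap its initial end. To the far end of each tube of generation $k$
attach a copy of $Y$, and to this copy attach two tubes of generation
$k+1$. Call the result $M$.

Consider the function that falls from $1$ to $0$ by dropping linearly by
$1/l$ along each tube of generations $k_1,\dots,k_l$, and is locally
constant elsewhere. Its $n$-energy is $|S^{n-1}|\,l^{1-n}$. So $M$ is
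parabolic.

Suppose that $\lambda^2g$ is a metric of the excluded kind. Choose
successive tubes $T_0,T_1,\dots$, always entering the branch of smaller
$\lambda$-volume. Let $v_k$ be the $\lambda$-volume of $T_k$ together
with everything beyond it. Then $2^kv_k$ is nonincreasing.

Let $k=k_j$ with $j$ large. Let $f$ rise linearly from $0$ to $1$ along
$T_k$, equal $1$ beyond $T_k$, and vanish elsewhere. Its support has
volume $v_k\le j2^{-k}$. Applying \eqref{coarea} to $f^n$ and then
H\"older's inequality, we obtain
$$v_{k+1}\le\int f^ndv_\lambda\le\Big(\frac n{c2^j}\Big)^n
\int|\nabla f|^ndv=C2^{-jn}2^{-k}.$$
Hence $2^{k_{j+1}}v_{k_{j+1}}\le C2^{-jn}$.

Let $r$ be the $\lambda$-distance from a fixed point, so that
$|\nabla r|^ndv\le dv_\lambda$. Let $\mu_k$ be the $dv$-mean of $r$ over
the copy of $Y$ that follows $T_k$. The Poincar\'e and trace
inequalities on $Y$, and integration along $T_k$, give
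$$|\mu_k-\mu_{k-1}|\le Cv_{k-1}^{1/n}+C(L_k^{n-1}v_k)^{1/n}.$$
The right side is summable by the estimates above. So the $\mu_k$ are
bounded, which contradicts completeness.
\end{proof}

\section{Euclidean Form of the Isoperimetric Function}\label{eucl}

We now consider metrics of infinite volume. Let $c_n$ be the constant
for which the profile of $\R^n$ is $c_nv^{(n-1)/n}$.

\begin{theorem}\label{euclid}
Let $(M,H,g)$ be a noncompact sub-Riemannian manifold of either
conformal type.

{\rm(A)} There is a complete conformal metric such that
$$I_\lambda(v)\ge c(m)\,v^{(m-1)/m}\quad\text{for all }v>0,$$
where $c(m)>0$ depends only on $m$.

{\rm(B)} If $M$ is Riemannian, then for every $\eps>0$ there is a
complete conformal metric such that
$$(1-\eps)c_nv^{(n-1)/n}\le I_\lambda(v)\le(1+\eps)c_nv^{(n-1)/n}
\quad\text{for all }v>0.$$
\end{theorem}

With $w=\lambda^{m-1}$, a lower bound $cv^{1/q}$ for the profile amounts
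to the inequality
$$c\,\|fw\|_q\le\int w|\nabla f|\,dv$$
for compactly supported $f$. Its left side is subadditive in $w$ and its
right side is additive. So we can assemble $w$ from local pieces,
letting each piece pay for the error of an earlier one. The next lemma
provides the order in which to do this.

\begin{lemma}\label{order}
The vertices of $X$ can be listed as $x_1,x_2,\dots$ so that each vertex
$x$ has a neighbour $x^+$ later in the list.
\end{lemma}

\begin{proof}
Suppose that a finite set $F$ has been listed and that all components of
$X\setminus F$ are infinite. Let $x$ be the first vertex outside $F$ in
some fixed auxiliary enumeration. Removing $x$ from $X\setminus F$
creates finitely many finite components. List their vertices in order of
decreasing distance from $x$ in $X\setminus F$, and then list $x$.

Each of these vertices other than $x$ has a neighbour closer to $x$,
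and $x$ has a neighbour in an infinite component. The components of the
remaining graph are again infinite, so the step can be repeated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euclid}{\rm(A)}]
Following the list, choose numbers $b_y\ge1$ with
$b_y\ge2\sum_{x^+=y}b_x$. Let $\lambda^{m-1}=w=\sum b_xW_x$. Then
$\lambda\ge1$, so the metric is complete.

For compactly supported $f$, inequalities \eqref{local} give
$$\sum b_x|f_x|\le\sum b_x|f_{x^+}|+C\sum b_xD_x(f)
\le\frac12\sum b_y|f_y|+CV_\lambda(f).$$
All these sums are finite. Therefore
$$\|fw\|_q\le\sum b_x\|fW_x\|_q\le C\sum b_x\big(|f_x|+D_x(f)\big)
\le CV_\lambda(f),$$
with $C=C(m)$. It remains to smooth $\lambda$.
\end{proof}

For part (B) we replace the pieces $W_x$ by cones of large aperture.
Isoperimetric inequalities with power weights have been studied
extensively; see \cite{Al} and its references. We claim no novelty for
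the next lemma and prove it by comparison of slices, as in \cite{MHH}.

\begin{lemma}\label{cone}
Let $k$ be a positive integer, $\alpha=k^{1/(n-1)}$ and
$\beta=(n-1)(1+\alpha)$. For Lipschitz $f$ with compact support in
$\R^n\setminus\{0\}$,
$$c_n\big\|\,|z|^{-\beta}f\big\|_{n/(n-1)}\le\int|z|^{-\beta}|\nabla f|\,dz .$$
\end{lemma}

\begin{proof}
In the variable $r=|z|^{-\alpha}/\alpha$, the metric
$|z|^{-2-2\alpha}|dz|^2$ is the cone $dr^2+r^2g_\Sigma$ over the sphere
$\Sigma$ of radius $\alpha$. The volume of $\Sigma$ is $k\tau$, where
$\tau=|S^{n-1}|$. By the Federer--Fleming argument it suffices to prove
the Euclidean isoperimetric inequality for smooth relatively compact
domains $E$ in this cone. We may assume that $r$ is a Morse function on
$\partial E$.

Let $A(r)$ be the volume in $\Sigma$ of the slice of $E$ at height $r$,
and let $\ell(r)$ be the area in $\Sigma$ of its boundary. The function
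$A$ is absolutely continuous. The volume of $E$ is $\int r^{n-1}A\,dr$.
By Minkowski's inequality, the area of $\partial E$ is at least
\begin{equation}\label{slices}
\int r^{n-2}\sqrt{\ell^2+r^2A'^2}\,dr .
\end{equation}

Write $A=\sum_{j=0}^{k-1}A_j$ with $A_j=\min\{\tau,(A-j\tau)_+\}$. Let
$J$ be the profile of the unit sphere $S^{n-1}$, with
$J(0)=J(\tau)=0$. We claim that for each $j$
$$\ell\ge\alpha^{n-2}J(A/k)\ge J(A_j).$$
The first inequality is the isoperimetric inequality on $\Sigma$. For
$n=2$ the second is clear, since $J=2$ on $(0,\tau)$. For $n\ge3$ the
derivative of $J^{(n-1)/(n-2)}$ is a positive multiple of the cosine of
the radius of the corresponding cap. So this function is concave, and
the second inequality follows because $A/k$ is the mean of the $A_j$.

For each $r$ at most one $A_j$ lies in $(0,\tau)$, and almost everywhere
the others have zero derivative. Thus \eqref{slices} is at least
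$$\sum_j\int r^{n-2}\sqrt{J(A_j)^2+r^2A_j'^2}\,dr .$$
The $j$-th integral is the perimeter of the set $E_j\subset\R^n$ that
meets the sphere of radius $r$ in a polar cap of angular measure
$A_j(r)$. It is therefore at least $c_n|E_j|^{(n-1)/n}$. The volumes
$|E_j|$ add up to the volume of $E$, and $v^{(n-1)/n}$ is subadditive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euclid}{\rm(B)}]
It suffices to obtain the factors $1\pm O(\eps)$ for small $\eps$. Take
$\rho$ in Section \ref{nets} so small that normal coordinates at $x$ are
$(1+\eps)$-bi-Lipschitz on $10B_x$.

Let $\chi_x$ be a cutoff with values in $[0,1]$, equal to $1$ on $9B_x$
and compactly supported in $10B_x$. With exponents $\beta_x$ of the form
allowed in Lemma \ref{cone}, put
$$w_x=\chi_x\Big(\frac{8\rho_x}{\max\{d(x,\cdot),\rho_x\}}\Big)^{\beta_x},
\qquad\lambda^{n-1}=w=\sum_xw_x .$$
Then $w\ge1$, so the metric is complete. The exponents will be chosen
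below.

{\em The lower bound.} Let $f$ have compact support. Apply Lemma
\ref{cone} in normal coordinates to $(1-\eta_x)\chi_xf$, and estimate
$\eta_xfw_x$ trivially. The functions $\eta_x$ and $\nabla\eta_x$ vanish
outside $2B_x$, and $\nabla\chi_x$ vanishes on $9B_x$. So, with
$\Lambda=(1+\eps)^{2n}/c_n$,
\begin{multline}\label{piece}
\|fw_x\|_q\le\Lambda\int w_x|\nabla f|\,dv\\
+C_x8^{\beta_x}\|f\|_{L^q(2B_x)}
+C_x(8/9)^{\beta_x}\|f\|_{L^q(10B_x)},
\end{multline}
where $C_x$ does not depend on the exponents.

On $2B_x\subset7B_{x^+}$ we have $w\ge(8/7)^{\beta_{x^+}}$, and $w\ge1$
everywhere. Following the list of Lemma \ref{order}, choose the
exponents so large that for $x=x_j$
$$C_x(8/9)^{\beta_x}\le\eps2^{-j-1},\qquad
C_x8^{\beta_x}(7/8)^{\beta_{x^+}}\le\eps2^{-j-1}.$$
The second requirement is a condition on $\beta_{x^+}$. Each exponent is
thus subject to finitely many lower bounds, which involve only earlier
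exponents.

The two error terms in \eqref{piece} now total at most
$\eps2^{-j}\|fw\|_q$. Summing over $j$, we get
$$(1-\eps)\|fw\|_q\le\Lambda V_\lambda(f).$$
This is the lower bound.

{\em The upper bound.} Before choosing the exponents, fix points
$z_j\to\infty$ lying on none of the spheres $\partial(8B_y)$. Fix closed
balls $O_j$ with centres $z_j$ and radii $\delta_j$ that miss these
spheres, each contained in some $B_x$. Each $10B_y$ meets only finitely
many $O_j$, and each $O_j$ meets only finitely many $10B_y$.

If $O_j$ lies outside $8B_y$, then $w_y\to0$ uniformly on $O_j$ as
$\beta_y\to\infty$. We require that all such $w_y$ together contribute
at most $\eps$ on $O_j$.

If $O_j\subset8B_y$, then $\log w_y$ is $\beta_y/\rho_y$-Lipschitz on
$O_j$, while $w_y(z_j)$ grows exponentially with $\beta_y$. We require
that
$$r_{j,y}^{\,n-1}w_y(z_j)\ge j,\qquad\text{where }
r_{j,y}=\min\{\delta_j,\eps\rho_y/\beta_y\}.$$
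These requirements add finitely many lower bounds for each exponent.

Let $r_j$ be the least of the numbers $r_{j,y}$. On $B(z_j,r_j)$ we have
$w=(1+O(\eps))w(z_j)$, and $r_j^{n-1}w(z_j)\ge j$. So in the new metric
this ball contains a $(1+O(\eps))$-bi-Lipschitz copy of a Euclidean ball
whose radius tends to infinity with $j$. This gives the upper bound for
every $v$.

Smoothing $\lambda$ changes both bounds by a factor $1+O(\eps)$.
\end{proof}

The constant $c_n$ cannot be exceeded, as small balls show. One might
still hope to improve the order of growth for large $v$. Indeed, the
Ahlfors--Gromov lemma of \cite{Zo} excludes an isoperimetric function
$P$ on a parabolic manifold only when $\int^\infty P^{-q}<\infty$, and
this leaves room for $P(v)=(v\log v)^{1/q}$.

No such improvement is possible on $\R^m$ or on any other Carnot group,
all of which are parabolic. The proof selects a point as in the
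rescaling lemma of Zalcman \cite{Zal}.

\begin{proposition}\label{carnot}
Let $M$ be a Carnot group. There is a constant $C$ such that, for every
conformal metric of infinite volume and every $v>0$, some bounded set
$E$ has $|E|_\lambda\ge v$ and $S_\lambda(E)\le Cv^{(m-1)/m}$.
\end{proposition}

\begin{proof}
All balls are taken in the group metric. The function
$R(z)=\sup\{r:|B(z,r)|_\lambda\le v\}$ is finite, positive and
$1$-Lipschitz.

There is a point $z$ such that $R\ge R(z)/2$ on $B(z,2R(z))$. Otherwise
we could move repeatedly to a point where $R$ is at least halved, and
these points would converge to a zero of $R$.

Put $r=R(z)$. The ball $B(z,2r)$ is covered by a bounded number of balls
of radius $r/2$ with centres in it. So its $\lambda$-volume is at most
$Cv$. By \eqref{coarea} and H\"older's inequality,
$$\int_r^{2r}S_\lambda(B(z,t))\,dt\le\int_{B(z,2r)}\lambda^{m-1}dv
\le Cv^{1/q}r .$$
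Take $E=B(z,t)$ for a suitable $t\in(r,2r)$.
\end{proof}

\section{Concluding Remarks}

The results identify the isoperimetric inequalities that can be reached
in a complete conformal metric on {\em every} parabolic manifold of a
given Hausdorff dimension. For finite volume, Theorem \ref{main} and
Proposition \ref{tree} show that the best order near $v=0$ is $v$. For
infinite volume, Theorem \ref{euclid} and Proposition \ref{carnot} show
that a positive nondecreasing function $P$ can always be reached, up to
a constant factor, if and only if $P(v)/v^{(m-1)/m}$ is bounded.

Kesel'man's inequalities are also asymptotically sharp along suitable
exhaustions of the manifold. We have not addressed that property.
Theorem \ref{euclid}(B) gives sharpness of another kind, at every
volume.

Theorem \ref{euclid}(B) may be compared with the theorem of M\"uller and
Nardmann \cite{MN} that every Riemannian conformal class contains a
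metric of bounded geometry. Our metrics come with no curvature bounds.

We do not know whether the lower bound in Theorem \ref{euclid}(B) can
always be attained with $\eps=0$. It would force the scalar curvature to
be nonpositive, and the cutoffs in our proof are too crude to detect
this.

\end{document}
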